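\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathcal A}
\def\D{\mathcal D}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\qed{\begin{flushright}$\Box$\end{flushright}}

\begin{document}
\title{A convergent form of the Virasoro connection between the Kontsevich-Witten and Hodge tau-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Wang connected the Kontsevich-Witten and linear Hodge tau-functions by Virasoro operators, and Alexandrov extended their formula to Calabi-Yau triple Hodge classes. Both results concern formal series. We show that the same operators connect the Borel sums, by acting on each term of an absolutely convergent expansion. We also determine the Hodge classes for which this action is defined. Up to rescaling, they are the linear classes and the Calabi-Yau classes given by acute triangles.
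\end{abstract}

\section{Introduction}

The generating series of linear Hodge integrals is a KP tau-function \cite{Ka}. Alexandrov conjectured that it is obtained from the Kontsevich-Witten tau-function $\tau_K$ by Virasoro operators \cite{A1}, and proved this up to a constant factor \cite{A2}. Liu and Wang proved the conjecture with an explicit formula \cite[Theorem 1 and Corollary 2]{LW}; see also \cite{W}. Alexandrov then extended the formula to Calabi-Yau triple Hodge classes, and showed that no other rank one Givental operator has such a description \cite{A3,A4}. KP integrability itself is now known for topological recursion on every rational curve \cite{ABDKS}.

To state these results, let $\Lambda(a)=\sum a^j\lambda_j$. For $u,v\in\C$ put
$$(\alpha_1,\alpha_2,\alpha_3)=(u,-v,v-u),\qquad \omega=\alpha_1\alpha_2\alpha_3 .$$
The $\alpha_k$ are the sides of the triangle with vertices $0,u,v$. The Calabi-Yau classes are
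\begin{equation}\label{class}
\Omega=\Lambda(\alpha_1\alpha_2)\Lambda(\alpha_2\alpha_3)\Lambda(\alpha_3\alpha_1),
\end{equation}
and $u=v$ gives the linear class $\Lambda(-u^2)$. Let $\tau_{u,v}(\hbar,q)$ be the corresponding tau-function (see Section 2.1). Then
\begin{equation}\label{formal}
\tau_{u,v}=U_h\cdot\tau_K,\qquad U_h=\exp\Big(\sum_{m>0}e_mL_m\Big),
\end{equation}
where the $e_m$ are determined by an explicit series $h=h_{u,v}$ through $h(z)=\exp(\sum e_mz^{m+1}\partial_z)\cdot z$.

Equation \eqref{formal} holds order by order in $\hbar$. For numerical values of the $q_k$ both tau-functions diverge in general, and $U_h$ is defined only on their polynomial coefficients. In this paper we turn \eqref{formal} into an identity between functions. Put
$$\xi(p)=\sum_{k\geq1}\frac{q_k}{k}p^k,\qquad \sigma(z)=\frac23z^3,\qquad Y=\{z:\sigma(z)\geq0\},$$
so that $Y$ is a union of three rays. For a series $h=z+O(z^2)$ let
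\begin{equation}\label{T}
T_{h,\xi}(z,w)=e^{\xi(h(z))-\xi(h(-w))}\,\frac{\sqrt{h'(z)h'(-w)}}{h(z)-h(-w)}-\frac1{z+w}.
\end{equation}
We will expand $\tau_K$ in the solitons $\det[T_{\mathrm{id},\xi}(z_i,w_j)]$, with $z_i,w_j\in Y$, using the explicit measure $\mu_\hbar$ of equation \eqref{mu}. Such an expansion is unique (Appendix A.2). The operator $U_h$ acts on a soliton by replacing $T_{\mathrm{id},\xi}$ with $T_{h,\xi}$. To apply it to every term, for all $\hbar>0$, we need the following condition.

We call $h$ {\bf admissible} if it continues along $Y\cup(-Y)$ as a locally injective meromorphic function, and $T_{h,0}$ has no pole on $Y\times Y$ and is $O(e^{\varepsilon(\sigma(z)+\sigma(w))})$ there for every $\varepsilon>0$. The absence of poles means that
\begin{equation}\label{sep}
h(z)\neq h(-w)\quad\text{for all }z,w\in Y\text{ other than }z=w=0 .
\end{equation}
We say that $q$ has {\bf type} $\kappa\geq0$ if $\xi$ converges near $0$, and $\xi\circ h$ continues analytically along $Y\cup(-Y)$ with $|\xi(h(z))|\leq\kappa|\sigma(z)|+O(1)$.

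\begin{Thm}\label{main}
Assume that either
\begin{enumerate}
\item[(i)] $u=v$ is real, or
\item[(ii)] the triangle $0,u,v$ is acute and $\omega$ is purely imaginary.
\end{enumerate}
Then $h=h_{u,v}$ is admissible. If $q$ has type $\kappa$, then $\tau_{u,v}(\hbar,q)$ is Borel summable, and for $\re(1/\hbar)>2\kappa$ its Borel sum is
\begin{equation}\label{maineq}
\mathcal S\tau_{u,v}=\sum_{n\geq0}\frac1{n!}\int_{Y^{2n}}U_h\cdot\det\big[T_{\mathrm{id},\xi}(z_i,w_j)\big]_{i,j=1}^n\ \prod_{i=1}^n{\rm d}\mu_\hbar(z_i,w_i).
\end{equation}
The integrand equals $\det[T_{h,\xi}(z_i,w_j)]$, and the integrals and the sum converge absolutely.
\end{Thm}

For $u=v=0$, equation \eqref{maineq} is the soliton expansion of $\mathcal S\tau_K$. Hence the theorem says that
$$\mathcal S\tau_{u,v}=U_h\cdot\mathcal S\tau_K .$$
It applies, for example, to all times $q_k=\sum_{i=1}^N\epsilon_ia_i^{-k}$ with $\epsilon_i\in\C$ and $a_i$ outside the closure of $h(Y\cup(-Y))$. In the setting of \cite{LW}, where $\hbar=1$ and the $q_k$ are formal, we may now take $u$ to be a number.

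\begin{Cor}\label{numerical}
Let $u=v$ be real and $\hbar=1$. The coefficient of any monomial in $q$ on the right hand side of \eqref{maineq} converges absolutely. It equals the value at $u$ of the corresponding coefficient of the Hodge tau-function $\exp(F_H(u,q))$ of \cite{LW}.
\end{Cor}

One would like Theorem \ref{main} to hold for all Calabi-Yau classes. This is false, and the restriction on the shape of the triangle is sharp.

\begin{Thm}\label{converse}
Let $\omega\neq0$. If $\omega$ is real, then $\tau_{u,v}(\hbar,0)$ is not Borel summable. If $h_{u,v}$ is admissible, then $\omega$ is not real and the triangle $0,u,v$ is acute.

Consequently, for any $(u,v)\in\C^2$, there is $\lambda\in\C^*$ such that $h_{\lambda u,\lambda v}$ is admissible if and only if $\Omega$ is linear ($\omega=0$) or the triangle $0,u,v$ is acute.
\end{Thm}

Since $\tau_{\lambda u,\lambda v}(\hbar,\lambda^kq_k)=\tau_{u,v}(\lambda^3\hbar,q_k)$, choosing $\lambda$ amounts to choosing the direction of summation.

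There is earlier analytic work on each side of \eqref{formal}. Bertola and Cafasso constructed analytic tau-functions asymptotic to $\tau_K$ from a Riemann-Hilbert problem on the Airy rays \cite{BC}. The Borel transforms of the Airy series were used in \cite{EGGGL} to study intersection numbers, and factorial bounds for topological recursion were proved in \cite{BEG}. Borel sums of wave functions for $\C^3$ were computed in \cite{GHN}. What we add is the action of the connecting operator on the sums, and the range of classes for which it is defined. The formal identity \eqref{formal} is an input to our proof.

Theorem \ref{main} is proved in Section 3, Corollary \ref{numerical} in Section 4, and Theorem \ref{converse} in Section 5.

\section{Preliminaries}

\subsection{The tau-functions and the series $h$}

Let $t_d$ be the linear form in $q$ obtained from $\big((z+u)(z+v)z\partial_z\big)^d\cdot z$ by replacing $z^k$ with $q_k$. Summing over all stable $(g,n)$, including $n=0$, we put
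$$\tau_{u,v}=\exp\Big(\sum_{g,n}\frac{\hbar^{2g-2+n}}{n!}\int_{\overline M_{g,n}}\Omega\prod_{i=1}^n\sum_{d\geq0}t_d\psi_i^d\Big).$$
Then $\tau_K=\tau_{0,0}$ and $\exp(F_H(u,q))=\tau_{u,u}(1,q)$.

The {\bf Borel transform} of $Z=\sum_{k\geq 0} Z_k\hbar^k$ is $\widehat Z(s)=\sum_{k\geq1}Z_ks^{k-1}/(k-1)!$. We call $Z$ {\bf Borel summable} if $\widehat Z$ converges near $0$, continues analytically along $[0,\infty)$ and grows at most exponentially there. Its Borel sum is $\mathcal SZ=Z_0+\int_0^\infty e^{-s/\hbar}\widehat Z(s){\rm d}s$.

We need $h$ in closed form. Let
$$E(\theta)=\frac{e^\theta-1}{\theta},\qquad f(\theta)=\log E(\theta)-\frac\theta2,\qquad G(\theta)=\int_0^\theta\Big(\frac s2\coth\frac s2-1\Big){\rm d}s.$$
The function $f$ is even, $G$ is odd, $G'=\theta f'$, and both are holomorphic for $|\im\theta|<2\pi$. Put $\theta_k=\alpha_kt$, with indices modulo $3$, and define $P$ and $S$ by
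\begin{equation}\label{PS}
1+uP(t)=\frac{E(vt)}{E((v-u)t)},\qquad S(t)=\frac1\omega\sum_{k=1}^3G(\theta_k)=\frac{t^3}{12}+\dots
\end{equation}
For $\omega=0$ we take limits. Both functions are symmetric in $u$ and $v$.

\begin{Lem}\label{closed}
Equation \eqref{formal} holds with $h(z)=P(t)$, where $t=2z+\dots$ is the odd series determined by $S(t)=\sigma(z)$.
\end{Lem}

We deduce this from \cite{LW,A3} in Appendix A.1. Next, consider
$$x=\int_0^p\frac{p\,{\rm d}p}{(1+up)(1+vp)},\qquad \ell_1=\log(1+up),\qquad \ell_2=-\log(1+vp),$$
and $\ell_3=-\ell_1-\ell_2$. Substituting $p=P(t)$ gives
\begin{align}
&\ell_k(t)=\log E(-\theta_{k+1})-\log E(\theta_{k+2}), && \ell_k(t)-\ell_k(-t)=\theta_k,\label{ell}\\
&\omega x=\alpha_{k+1}\ell_k-\alpha_k\ell_{k+1}=\sum_j\alpha_jf(\theta_j), && {\rm d}S=t\,{\rm d}x.\label{x}
\end{align}
In particular $x$ is even in $t$.

Let $\omega\neq0$ and $(p_1,p_2,p_3)=(-1/v,-1/u,\infty)$. Then $e^{\ell_k}$ is a fractional linear function of $p$, whose zero and pole are the two points $p_j$ with $j\neq k$. We have $P(t)=p_j$ exactly when $\theta_j=2\pi in$ for an integer $n\neq0$ and the other two $\theta_k$ are not in $2\pi i\Z$. At such a point the value $p_j$ is taken simply, and ${\rm d}S$ has a simple pole with residue $2\pi in/\omega$.

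The kernel $T_{h,0}$ does not change when $h$ is replaced by a fractional linear function of $h$. By \eqref{ell}, it is therefore invariant under cyclic permutations of the $\alpha_k$. Also $h_{\lambda u,\lambda v}(z)=h_{u,v}(\lambda z)/\lambda$, so real rescalings preserve admissibility.

\subsection{Virasoro operators and Schur functions}

For $m>0$ the Virasoro operators are
$$L_m=\sum_{k>0}(k+m)q_k\frac{\partial}{\partial q_{k+m}}+\frac12\sum_{a+b=m}ab\frac{\partial^2}{\partial q_a\partial q_b}.$$
Regard the $q_k$ as power sums, and expand $\tau_K=\sum\pi_\lambda s_\lambda$ in Schur functions. In Frobenius notation we have \cite[I.3]{M}
\begin{equation}\label{hook}
T_{\mathrm{id},\xi}(z,w)=\sum_{a,b\geq0}s_{(a|b)}z^aw^b,\qquad s_{(a_1\dots a_n|b_1\dots b_n)}=\det[s_{(a_i|b_j)}].
\end{equation}
Since $\tau_K$ is a KP tau-function with constant term $1$, the $\pi_\lambda$ satisfy the same determinant formula (cf.\ \cite{Z,BY}). The coefficient $\pi_{(a|b)}$ is a constant multiple of $\hbar^{(a+b+1)/3}$, and vanishes unless this exponent is an integer. At $q_k=z^{-k}-(-w)^{-k}$ only hooks contribute, so there
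\begin{equation}\label{twopoint}
\tau_K=1+(z+w)\sum_{a,b\geq0}\pi_{(a|b)}z^{-a-1}w^{-b-1}.
\end{equation}

\subsection{Airy functions and the measure $\mu_\hbar$}

For $j=0,1$ and $|\arg r|<\pi$, let
$$A_j(r)=\sqrt{r/\pi}\;e^{r/2}K_{(j+1)/3}(r/2),$$
where $K_\nu$ is the modified Bessel function. Up to elementary factors and a change of variable, these are the Airy function and its derivative. Put $F_0(s)={}_2F_1(\frac16,\frac56;1;-s)$ and $F_1(s)={}_2F_1(-\frac16,\frac76;1;-s)$. We use two classical formulas:
\begin{align}
A_j(r)&=1+\int_0^\infty e^{-rs}F_j'(s){\rm d}s &&(\re r>0),\label{laplace}\\
A_j(r)&=1-\frac{(-1)^j}{2\pi}\int_0^\infty\frac{A_j(s)e^{-s}}{r+s}{\rm d}s &&(|\arg r|<\pi).\label{stieltjes}
\end{align}
The second is Cauchy's formula for the jump $A_j(se^{\pi i})-A_j(se^{-\pi i})=(-1)^jie^{-s}A_j(s)$ (cf.\ \cite{Bo}). Define
$$\varphi_j(z)=z^jA_j(-\sigma(z)/\hbar),\qquad \A(z,w)=\frac{\varphi_1(z)\varphi_0(w)-\varphi_0(z)\varphi_1(w)}{z^2-w^2}.$$
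For $\hbar>0$ the $\varphi_j$ are holomorphic outside $Y$. The Wronskian of the Airy equation gives
\begin{equation}\label{wronskian}
\varphi_1(w)\varphi_0(-w)-\varphi_0(w)\varphi_1(-w)=2w .
\end{equation}
By Kontsevich's determinant formula for $2\times2$ matrices \cite{Ko} (see also \cite{BY}), the series \eqref{twopoint} is the asymptotic expansion of $(z+w)\A(z,w)$ at infinity.

Orient the rays of $Y$ away from $0$, and let ${\rm d}m(z)=e^{-\sigma(z)/\hbar}{\rm d}z/2\pi$. For $\re\hbar>0$ we define the measure $\mu_\hbar$ on $Y\times Y$ by
\begin{equation}\label{mu}
\int g\,{\rm d}\mu_\hbar=\int_Yg(z,z){\rm d}m(z)+\int_{Y^2}g(z,w)\A(-z,-w){\rm d}m(z){\rm d}m(w).
\end{equation}

\section{From $\mathcal S\tau_K$ to $\mathcal S\tau_{u,v}$}

We first reduce Theorem \ref{main} to four propositions. The first one describes the action of $U_h$ on solitons. It is the usual transformation rule for free fermions.

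\begin{Prop}\label{soliton}
For any series $h=z+O(z^2)$, the identity
$$U_h\cdot\det[T_{\mathrm{id},\xi}(z_i,w_j)]=\det[T_{h,\xi}(z_i,w_j)]$$
holds in $\C[q][[z_1,\dots,z_n,w_1,\dots,w_n]]$.
\end{Prop}

The second one relates $\mu_\hbar$ to $\tau_K$, and writes it as a Laplace integral.

\begin{Prop}\label{measure}
There is a finite complex measure $\nu$ on $\{z\in Y:\sigma(z)\leq1\}^2$, independent of $\hbar$, such that
\begin{equation}\label{nu}
\int g\,{\rm d}\mu_\hbar=\int_0^\infty e^{-s/\hbar}s^{-2/3}\int g(s^{1/3}z,s^{1/3}w)\,{\rm d}\nu(z,w)\,{\rm d}s.
\end{equation}
Moreover, $\int z^aw^b{\rm d}\mu_\hbar=\pi_{(a|b)}$ for all $a,b\geq0$.
\end{Prop}

For a kernel $T$, consider the Fredholm series
$$\D(T)=\sum_{n\geq0}\frac1{n!}\int\det[T(z_i,w_j)]\prod_{i=1}^n{\rm d}\mu_\hbar(z_i,w_i).$$
Let $Z_T\in\C[[\hbar]]$ be the series obtained from it by expanding $T$ at the origin and integrating each monomial. The Cauchy-Binet formula, equation \eqref{hook} and Proposition \ref{measure} give $\tau_K=Z_{T_{\mathrm{id},\xi}}$. Each power of $\hbar$ involves finitely many monomials. Hence \eqref{formal} and Proposition \ref{soliton} give, for all $u$ and $v$,
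\begin{equation}\label{ZT}
\tau_{u,v}=Z_{T_{h,\xi}} .
\end{equation}

\begin{Prop}\label{sum}
Let $T$ be holomorphic near $Y\times Y$, and let $|T(z,w)|\leq Ce^{\kappa(\sigma(z)+\sigma(w))}$ on $Y\times Y$ with $\kappa\geq0$. Then $Z_T$ is Borel summable. For $\re(1/\hbar)>2\kappa$, the series $\D(T)$ converges absolutely and equals $\mathcal SZ_T$.
\end{Prop}

The main work lies in the global behaviour of $h$.

\begin{Prop}\label{admissible}
In cases (i) and (ii) of Theorem \ref{main}, $h_{u,v}$ is admissible.
\end{Prop}

Now let $q$ have type $\kappa$. On $Y\times Y$ we have $|z+w|\geq\frac12\max(|z|,|w|)$. By Proposition \ref{admissible}, the kernel $T_{h,\xi}$ therefore satisfies the hypothesis of Proposition \ref{sum} with $\kappa+\varepsilon$ in place of $\kappa$, for every $\varepsilon>0$. Equation \eqref{ZT} then gives \eqref{maineq}, and Theorem \ref{main} follows. It remains to prove the propositions.

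\subsection{Proof of Proposition \ref{soliton}}

By \eqref{T}, the matrix $[T_{\mathrm{id},\xi}(z_i,w_j)]$ is a difference of two matrices, and the second is independent of $q$. So it suffices to transform the minors of the first. By Cauchy's determinant formula, each minor is, up to sign,
$$C(y)=\prod_{i<j}(y_i-y_j)^{\epsilon_i\epsilon_j}\exp\Big(\sum_i\epsilon_i\xi(y_i)\Big).$$
Here the $y_i$ are some of the $z$'s, with $\epsilon_i=1$, and equally many of the $-w$'s, with $\epsilon_i=-1$. Let $Q_k=\sum\epsilon_iy_i^k$. Then $L_m$ multiplies $C$ by $\sum_kq_kQ_{k+m}+\frac12\sum_{a+b=m}Q_aQ_b$. Since $Q_0=0$,
$$\frac12\sum_{a+b=m}Q_aQ_b=\sum_{i<j}\epsilon_i\epsilon_j\frac{y_i^{m+1}-y_j^{m+1}}{y_i-y_j}+\frac{m+1}2\sum_iy_i^m.$$
Therefore
$$L_m\cdot C=\sum_i\Big(y_i^{m+1}\frac{\partial}{\partial y_i}+\frac{m+1}2y_i^m\Big)\cdot C.$$
The operators in $q$ commute with those in $y$, so we may exponentiate. We obtain $U_h\cdot C(y)=C(h(y))\prod_i\sqrt{h'(y_i)}$, which is the corresponding minor for $T_{h,\xi}$.
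\qed

\subsection{Proof of Proposition \ref{measure} and Proposition \ref{sum}}

We first construct $\nu$. For $z\in Y\setminus\{0\}$, equation \eqref{laplace} expresses $A_j(\sigma(z)/\hbar)$ as the integral of $e^{-s/\hbar}$ against the measure $\delta_0+\sigma^{-1}F_j'(s/\sigma){\rm d}s$. For a function of $\hbar$ of this kind, let $\|\cdot\|$ be the total variation of its measure on $[0,1]$. This seminorm is submultiplicative.

The hypergeometric exponents at infinity show that $F_0'$ and $sF_0''$ are $O((1+s)^{-7/6})$, while $F_1'$ and $sF_1''$ are $O((1+s)^{-5/6})$. For $\sigma(z)\leq1$ it follows that
$$\|\varphi_j(-z)\|+\|z\partial_z\varphi_j(-z)\|\leq C|z|^{j/2}.$$
Hence, for $\sigma(z),\sigma(w)\leq 1$,
\begin{equation}\label{Abound}
\|\A(-z,-w)\|\leq C(|z|+|w|)^{-3/2}.
\end{equation}
Indeed, if $z,w$ lie on the same ray and $\frac12\leq|z/w|\leq2$, we use the bound on the derivative and the vanishing of the numerator of $\A$ at $z=w$. Otherwise $|z^2-w^2|\geq c(|z|+|w|)^2$.

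The exponential factors in ${\rm d}m$ translate the variable $s$. Thus $\int g\,{\rm d}\mu_\hbar=\int e^{-s/\hbar}g\,{\rm d}M$ for a measure $M$ in $(s,z,w)$ supported where $s\geq\max(\sigma(z),\sigma(w))$. By \eqref{Abound}, $M$ is finite on $s\leq1$. The substitution $(s,z,w)\to(\lambda^3s,\lambda z,\lambda w)$, with $\lambda>0$, multiplies $M$ by $\lambda$. This gives \eqref{nu}.

For the moments we may take $\hbar>0$. Adding the contributions of the three rays, we see that \eqref{stieltjes} is equivalent to
$$\varphi_j(z)=z^j+\int_Y\frac{\varphi_j(-z')}{z-z'}{\rm d}m(z'),\qquad z\notin Y.$$
Fix $w\notin Y\cup(-Y)$ and let $\chi(z)=(z^2-w^2)\A(z,w)$. Then $\chi(z)$ is the sum of a linear function and $\int\chi(-z'){\rm d}m(z')/(z-z')$. Also $\chi(w)=0$, and $\chi(-w)=-2w$ by \eqref{wronskian}. Taking the second divided difference of $\chi$ at $z,w,-w$, we get
$$\A(z,w)-\frac1{z+w}=\int_Y\frac{\A(-z',w)}{z-z'}{\rm d}m(z').$$
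By continuity this holds for all $w\notin Y$. We apply it once more to $\A(-z',w)=\A(w,-z')$ and obtain
$$\A(z,w)-\frac1{z+w}=\int\frac{{\rm d}\mu_\hbar(z',w')}{(z-z')(w-w')}.$$
Comparing the expansion at infinity with \eqref{twopoint} proves Proposition \ref{measure}.

\medskip
We turn to Proposition \ref{sum}. Let $\Delta_n$ be the simplex $r_i\geq0$, $r_1+\dots+r_n=1$, and put
$$\Psi_n(s)=\frac{s^{n/3-1}}{n!}\int_{\Delta_n}\int\det\big[T\big((sr_i)^{1/3}z_i,(sr_j)^{1/3}w_j\big)\big]\prod_{i=1}^n\frac{{\rm d}\nu(z_i,w_i)}{r_i^{2/3}}\,{\rm d}r.$$
Hadamard's inequality and Dirichlet's integral give, for $s>0$,
\begin{equation}\label{hadamard}
|\Psi_n(s)|\leq\frac{n^{n/2}}{n!}\,\frac{\big(C\,\Gamma(1/3)|\nu|\big)^n}{\Gamma(n/3)}\,s^{n/3-1}e^{2\kappa s},
\end{equation}
where $|\nu|$ is the total variation. Since $n^{n/2}/n!$ decays faster than any geometric sequence, $\Psi=\sum_{n\geq1}\Psi_n$ is $O(s^{-2/3}e^{(2\kappa+\varepsilon)s})$ for every $\varepsilon>0$.

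Fix $s_0\geq0$. For complex $s$ near $s_0$, all arguments of $T$ stay in a compact set on which $T$ is holomorphic. The same estimate then shows that $s\Psi(s)$ is holomorphic in $s^{1/3}$ near $s_0^{1/3}$.

Now consider a monomial $\prod z_i^{a_i}w_i^{b_i}$ of the determinant. Put $k_i=(a_i+b_i+1)/3$ and $k=\sum k_i$, and let $I=\prod\Gamma(k_i)\int z^{a_i}w^{b_i}{\rm d}\nu$. Up to the same factor, the monomial contributes $I\hbar^k$ to $Z_T$ and $Is^{k-1}/\Gamma(k)$ to $\Psi$. Hence $\Psi=\widehat Z_T$ near $0$, and $Z_T$ is Borel summable.

Finally, by \eqref{nu}, the Laplace transform of $\Psi_n$ is the $n$-th term of $\D(T)$. The bound \eqref{hadamard} also holds with absolute values inside the integrals, so Fubini's theorem completes the proof.
\qed

\subsection{Proof of Proposition \ref{admissible} in the linear case}

The case $u=0$ is trivial, so we may take $u=v=1$. Then
$$P=E(t)-1,\qquad S=t\Big(\frac t2\coth\frac t2-1\Big).$$
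We first follow $t(z)$ along $Y$. On the positive real axis $S'>0$ and $S\to\infty$. This gives the real ray. For $t=c+ib$ with $0<b<2\pi$, we compute
\begin{multline*}
2(\cosh c-\cos b)\im S=(b-\sin b)c^2+2b\sum_{k\geq2}\frac{2k-1}{(2k)!}c^{2k}\\
-4b\sin\frac b2\Big(\sin\frac b2-\frac b2\cos\frac b2\Big).
\end{multline*}
The right hand side is negative at $c=0$ and strictly increasing in $c^2$. So for each $b$ it has exactly one zero with $c<0$, and this zero is simple. These zeros form an arc from $0$ to $2\pi i$, on which $S$ is real and $S'\neq0$. As $S\sim-4\pi^2/(t-2\pi i)$, the function $S$ increases along the arc from $0$ to $+\infty$. This arc and its conjugate give the other two rays. Hence $h$ continues along $Y\cup(-Y)$, and ${\rm d}\sigma=t\,{\rm d}x$ shows that $h'\neq0$.

We use the coordinate $\zeta(z)=1/(1+h(z))=t/(e^t-1)$. It satisfies
$$\zeta(-z)=\zeta(z)+t,\qquad \re x=\re\zeta-1-\log|\zeta|,\qquad \frac{{\rm d}\re x}{{\rm d}\sigma}=\re\frac1t .$$
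Starting from $0$, the function $\re x$ strictly increases on the real ray of $Y$, and strictly decreases on the other two. Suppose $\zeta(z)=\zeta(-w)$. Since $x$ is even, $\re x$ has the same value at $z$ and $w$. Thus $w=z$ or $w=\bar z$. In both cases $\re\zeta(-w)-\re\zeta(z)=\re t$, which vanishes only for $z=0$. This proves \eqref{sep}.

It remains to bound the kernel. The derivative ${\rm d}\zeta/{\rm d}\sigma=\zeta/((\zeta-1)t)$ is bounded at infinity on all six rays. So it suffices to show that
$$|\zeta(z)-\zeta(-w)|\geq c/(\sigma(z)+\sigma(w))$$
outside a compact subset of $Y\times Y$. On the real ray, $\zeta(z)\to0$ and $\zeta(-z)\to+\infty$. On the other two rays, $\zeta(z)$ and $\zeta(-z)$ are both asymptotic to $\sigma/(2\pi i)$, or both to $-\sigma/(2\pi i)$. Also $\zeta$ never vanishes. Therefore the difference is bounded away from zero, unless $z$ and $w$ tend to infinity on the same non-real ray.

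On such a ray $\re(1/t)\sim-1/\sigma$. Since $\re x$ is a Lipschitz function of $\zeta$ for $|\zeta|\geq1$, we get
$$|\zeta(z)-\zeta(-w)|\geq c\,\frac{|\sigma(z)-\sigma(w)|}{\sigma(z)+\sigma(w)}.$$
This is enough when $|\sigma(z)-\sigma(w)|\geq1$. Otherwise $|\zeta(z)-\zeta(-w)|\geq|t|-1$, because $|{\rm d}\zeta/{\rm d}\sigma|\to1/2\pi$. Since $|t|\to2\pi$, the proof is complete.
\qed

\subsection{Proof of Proposition \ref{admissible} for acute triangles}

After exchanging $u$ and $v$ if necessary, we have $\omega=-i|\omega|$. Write $\theta_k=c_k+ib_k$. Acuteness means that
\begin{equation}\label{acute}
c_jc_k+b_jb_k<0\qquad(j\neq k,\ t\neq0).
\end{equation}
Consider the three open triangles in the $t$-plane
$$V_j=\{t:\ b_j<2\pi,\ \ b_k<0\text{ for }k\neq j\}.$$
By \eqref{acute}, the point $o_j=2\pi i/\alpha_j$ lies in the interior of the side $b_j=2\pi$ of $V_j$.

\begin{Lem}\label{arc}
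There is an arc $\gamma_j\subset V_j$ from $0$ to $o_j$ on which $S'\neq0$ and $S$ increases from $0$ to $+\infty$.
\end{Lem}
{\em Proof}: Take $j=1$. The function $\Phi=\re\sum G(\theta_k)$ vanishes exactly where $S$ is real. It is harmonic in $V_1$, and continuous on the closure except at $o_1$. It is bounded, because the residue $2\pi i$ of $G'$ at $2\pi i$ is imaginary.

For $c>0$ and $|b|\leq2\pi$, let
$$H(c,b)=G(c)-\re G(c+ib)=\int_0^{|b|}\frac{s\sinh c-c\sin s}{2(\cosh c-\cos s)}{\rm d}s .$$
The integrand is positive. The symmetry $s\to2\pi-s$ and the Poisson integral give $H(c,2\pi)=\pi^2$. Hence $0\leq H\leq\pi^2$.

Take a boundary point of $V_1$ with $c_1>0$. Since $b_2b_3\geq0$, equation \eqref{acute} gives $c_2c_3<0$. Suppose $c_2>0$; the other case is symmetric. Then $b_2\neq0$ by \eqref{acute}, so $b_3=0$ or $b_1=2\pi$. In both cases $H(c_1+c_2,b_3)\leq H(c_1,b_1)$. As $c_3=-c_1-c_2$ and $G$ is strictly convex on $[0,\infty)$, we get
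\begin{align*}
\Phi={}&G(c_1)+G(c_2)-G(c_1+c_2)\\
&-H(c_1,b_1)-H(c_2,b_2)+H(c_1+c_2,b_3)<0.
\end{align*}
Changing the signs of all $c_k$, we find $\Phi>0$ at boundary points with $c_1<0$. So $\Phi$ has opposite signs on the two boundary arcs between $0$ and $o_1$.

By the maximum principle for bounded harmonic functions, every component of $\{\Phi>0\}$ reaches the positive boundary arc. Thus $\{\Phi>0\}$ is connected, and so is $\{\Phi<0\}$. Around a critical zero of $\Phi$ these sets would alternate at least twice, contradicting the Jordan curve theorem. Hence the zero set is smooth, and $S$ is strictly monotone along each component. Each end of a component tends to $0$ or to $o_1$.

The six triangles $\pm V_j$ surround $0$, and the zero set of $\Phi$ has six branches at $0$. Each triangle contains a branch, because $\Phi$ has opposite signs on its two sides. So each contains exactly one. The branch in $V_1$ must therefore end at $o_1$. Near this point
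\begin{equation}\label{pole}
S=-\frac{2\pi}{|\omega|}\log(t-o_1)+\text{a holomorphic function},
\end{equation}
so $S\to+\infty$.
\qed

Thus $t(z)$ maps the three rays of $Y$ onto the arcs $\gamma_j$. On $\pm\gamma_j$ the function $P$ omits $p_1,p_2,p_3$. From ${\rm d}\sigma=t\,{\rm d}x$ we see that $h'\neq0$, and that $h(z)\neq0$ for $z\neq0$. So \eqref{sep} follows from the next lemma.

\begin{Lem}\label{nocross}
If $t\in\gamma_j$ and $t'\in\gamma_{j'}$, then $P(t)\neq P(-t')$.
\end{Lem}
{\em Proof}: We claim that for $0<|b|<2\pi$, the number $\im\log E(c+ib)$ lies strictly between $0$ and $b$. Equivalently, $|\im f(c+ib)|<|b|/2$. By symmetry take $c\geq0$ and $b>0$. The series $f'(\theta)=\sum_{n\geq1}2\theta/(\theta^2+4\pi^2n^2)$ has non-negative real part, so $\im f\geq0$. Also
$$\im E(-c-ib)=-\int_0^1e^{-cr}\sin(br){\rm d}r<0 .$$
By continuity in $b$ we get $\im f-b/2=\im\log E(-c-ib)<0$, as claimed.

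Together with \eqref{ell}, the claim shows that for $t\in V_j$,
$$|\im\ell_k(\pm t)|<2\pi\ \text{ for all }k,\qquad \im\ell_j(-t)<0<\im\ell_j(t).$$
Suppose $P(t)=P(-t')$. Then $\ell_k(t)-\ell_k(-t')=2\pi im_k$, where the integers $m_k$ satisfy
$$m_1+m_2+m_3=0,\qquad |m_k|\leq1,\qquad m_j\geq0,\qquad m_{j'}\geq0 .$$
Let $\rho_k=\re(\omega x/\alpha_k)$. If $m_k=0$, then \eqref{x} gives $\rho_k(t)=\rho_k(t')$. Along the arcs we have
$$\frac{{\rm d}\rho_k}{{\rm d}\sigma}=\re\frac{\omega}{\theta_k}=-\frac{|\omega|b_k}{|\theta_k|^2}.$$
So, starting from $0$, the function $\rho_k$ strictly decreases on $\gamma_k$ and strictly increases on the other two arcs.

If $j\neq j'$, then $\rho_j(t)<0<\rho_j(t')$, and hence $m_j=1$. Likewise $m_{j'}=1$. The third integer would be $-2$, which is impossible. If $j=j'$, choose $k$ with $m_k=0$; there is one, since three odd numbers cannot sum to zero. Monotonicity of $\rho_k$ gives $t=t'$. Then \eqref{ell} gives $\theta_k=0$, which is again impossible.
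\qed

It remains to bound $T_{h,0}$. On the $j$-th ray, both $h(z)$ and $h(-z)$ tend to $p_j$, exponentially fast in $\sigma$ by \eqref{pole}. Choose a fractional linear coordinate which is finite on the closure of the six image curves. By Lemma \ref{nocross} and compactness, the kernel is bounded unless $z$ and $w$ tend to infinity on the same ray.

On the $j$-th ray we use the coordinate $e^{\ell_k}$ with $k\neq j$. Writing $\ell(z)=\ell_k(t(z))$, we have
\begin{equation}\label{sinh}
\Big|T_{h,0}(z,w)+\frac1{z+w}\Big|=\frac{|\ell'(z)\ell'(-w)|^{1/2}}{\big|2\sinh\frac12\big(\ell(z)-\ell(-w)\big)\big|}.
\end{equation}
By \eqref{pole}, $\ell'(\pm z)=O(z^2)$ and $\im\ell(z)$ converges. By \eqref{ell}, the imaginary part of $\ell(z)-\ell(-w)$ tends to the value of $b_k$ at $o_j$, which lies in $(-2\pi,0)$. So the denominator stays away from zero, and the kernel grows at most polynomially. This completes the proof of Proposition \ref{admissible} and of Theorem \ref{main}.
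\qed

\section{Proof of Corollary \ref{numerical}}

We prove a slightly more general statement, which is also needed in Section 5.

\begin{Lem}\label{coeff}
Suppose that $h=h_{u,v}$ is admissible, and that $|h|\leq C_\varepsilon e^{\varepsilon|\sigma|}$ on $Y\cup(-Y)$ for every $\varepsilon>0$. Then the coefficient in $\tau_{u,v}$ of any monomial in $q$ is Borel summable. Its sum is holomorphic for $\re\hbar>0$, and equals the corresponding coefficient of $\D(T_{h,\xi})$, which converges absolutely.
\end{Lem}
{\em Proof}: Fix $d$ and put $q_k=0$ for $k>d$. In \eqref{T}, replace the exponential by its Taylor polynomial of degree $d$. This does not change the terms of degree at most $d$ in $q$. The new kernel satisfies the hypothesis of Proposition \ref{sum} for every $\kappa>0$. All estimates in the proof of that proposition are locally uniform in $(q_1,\dots,q_d)\in\C^d$. So we may extract coefficients by Cauchy's formula, and use \eqref{ZT}.
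\qed

For $u=v=1$, Section 3.3 gives $t=O(1+|\sigma|^{1/2})$ on the rays. So $h=E(t)-1$ satisfies the hypothesis of the lemma, and by rescaling so does $h_{u,u}$ for every real $u$.

By Kazarian's change of variables \cite{Ka}, each coefficient of $F_H(u,q)$ is a finite combination, over Laurent polynomials in $u$, of $1$ and of generating series of Hurwitz numbers of fixed degree. The latter are finite sums of exponentials in $u^3$. Hence each coefficient of $\exp(F_H(u,q))$ is entire in $u$. By homogeneity, the corresponding coefficient of $\tau_{u,u}$ is entire in $\hbar$, and so it equals its Borel sum. Taking $\hbar=1$ proves Corollary \ref{numerical}.

\section{Proof of Theorem \ref{converse}}

Let $\omega\neq0$. We use two known evaluations. By Mumford's relations $\lambda_g^2=0$ and $\lambda_{g-1}^2=2\lambda_g\lambda_{g-2}$, the part of $\Omega$ of degree $3g-3$ is $-\omega^{2g-2}\lambda_g\lambda_{g-1}\lambda_{g-2}$. Faber and Pandharipande proved that, for $g\geq2$ \cite{FP},
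\begin{equation}\label{FP}
\int_{\overline M_g}\lambda_g\lambda_{g-1}\lambda_{g-2}=\frac1{2(2g-2)!}\,\frac{|B_{2g}|}{2g}\,\frac{|B_{2g-2}|}{2g-2}.
\end{equation}
The degree one case of the Mari\~no-Vafa formula \cite{LLZ} gives the coefficient of $q_1$ in $\log\tau_{u,v}$:
\begin{equation}\label{MV}
\sum_{g\geq1}\hbar^{2g-1}\int_{\overline M_{g,1}}\frac{\Omega}{1-uv\psi_1}=\frac1{\hbar u^2v^2}\Big(\frac{\hbar\omega/2}{\sinh(\hbar\omega/2)}-1\Big).
\end{equation}

Let $F=\log\tau_{u,v}(\hbar,0)$. Expressing the Bernoulli numbers in \eqref{FP} by zeta values, as in \cite{PS}, we get
$$\widehat F(s)=-\frac{\omega}{8\pi^4}\sum_{m,n\geq1}\frac1{m^3n}R\Big(\frac{\omega s}{4\pi^2mn}\Big),\qquad R(y)=\frac{y(3-y^2)}{(1-y^2)^2}.$$
If $\omega$ is real, this has a pole at $s=4\pi^2/|\omega|$. If $Z=e^F$ were Borel summable, the convolution series $\sum_{n\geq1}(-1)^{n-1}\widehat Z^{*n}/n$ would continue $\widehat F$ along $[0,\infty)$. So $Z$ is not Borel summable. By \eqref{ZT} and Proposition \ref{sum}, $h$ is not admissible.

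From now on let $\omega\notin\R$ and let $h$ be admissible. Then $\widehat F(s)=O(s)$ on $[0,\infty)$. Hence $\mathcal SZ=e^{\mathcal SF}$ has no zero for $\re\hbar>0$.

The equation ${\rm d}\sigma=t\,{\rm d}x$ continues $t(z)$ meromorphically along the rays. Since $e^{ut}=(1+uh(z))/(1+uh(-z))$ is meromorphic, $t$ has no poles. Moreover, $h$ omits the points $p_j$. Indeed, at such a point ${\rm d}x$ has a pole, which forces $t=0$ and then $h=P(0)=0$.

\begin{Lem}\label{ends}
The rays of $Y$ can be numbered so that, on the $j$-th ray, $t(z)$ converges to a point $o_j$ with $P(o_j)=p_j$.
\end{Lem}
{\em Proof}: By the cyclic symmetry of Section 2.1, it suffices to find a ray on which $t$ converges to a pole of $P$. The poles of $P$ are symmetric about $0$, so the ray may be taken in $Y$ or in $-Y$. Suppose there is none.

Near a pole of $P$, there is a local coordinate $\varrho$ with ${\rm d}S=(2\pi in/\omega){\rm d}\varrho/\varrho$. As $\omega\notin\R$, the function $\log|\varrho|$ is affine and non-constant in $\sigma$ along the rays. So if $t(z)$ accumulates at the pole, it converges to it. Under our assumption, $|h|\to\infty$ therefore forces $|t|\to\infty$. Now
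$$\frac{{\rm d}\log h}{{\rm d}\sigma}=\frac{(1+uh)(1+vh)}{h^2t}$$
is arbitrarily small wherever $|h|$ is large enough. Hence Lemma \ref{coeff} applies, and the Borel sum of the coefficient of $q_1$ in $\tau_{u,v}$ is holomorphic for $\re\hbar>0$.

But this sum is the product of $e^{\mathcal SF}$ and the function \eqref{MV}. The latter has poles at $\hbar=\pm2\pi i/\omega$, and one of them has positive real part. This is a contradiction.
\qed

Write $\alpha_jo_j=2\pi in_j$, with $n_j$ a non-zero integer. For $k\neq j$, define the real number $d_{kj}$ by
\begin{equation}\label{d}
n_j\alpha_k/\alpha_j\in d_{kj}+\omega\R .
\end{equation}

\begin{Lem}\label{wind}
We have $|d_{kj}|<1$ for all $k\neq j$.
\end{Lem}
{\em Proof}: Fix $k$, and continue $\ell(z)=\ell_k(t(z))$ along the rays. On the $j$-th ray, with $j\neq k$, we have
$$\ell(z)=\pm\frac{\omega\sigma}{2\pi in_j}+\text{const}+O(e^{-c\sigma}),\qquad \ell(z)-\ell(-z)=\alpha_ko_j+O(e^{-c\sigma})$$
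for some $c>0$. Let $\Gamma^\pm$ be the curves traced by $\ell(\pm z)$ as $z$ runs over the two rays with $j\neq k$. Both curves pass through $0$ and go from $\re\ell=-\infty$ to $\re\ell=+\infty$. At the $j$-th end they have parallel, non-vertical asymptotes. The asymptote of $\Gamma^+$ is that of $\Gamma^-$ translated by $2\pi id_{kj}$.

If $d_{kj}$ were an integer, we could let $z,w\to\infty$ on the $j$-th ray, with $\sigma(z)-\sigma(w)$ constant, so that the denominator of \eqref{sinh} decays exponentially. This contradicts admissibility. So $N<d_{kj}<N+1$ for some integer $N$.

Each of our curves has exactly two unbounded complementary components, an upper and a lower one. Write $\Gamma<\Gamma'$ if $\Gamma'$ lies in the upper component for $\Gamma$. This relation is transitive. Disjoint curves are comparable, and their order can be read at either end. By \eqref{sep}, $\Gamma^+$ is disjoint from $\Gamma^-+2\pi im$ for every integer $m\neq0$. If $N\notin\{0,-1\}$, we conclude that
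$$\Gamma^-+2\pi iN<\Gamma^+<\Gamma^-+2\pi i(N+1).$$
Then $\Gamma^-<\Gamma^-+2\pi i$. By transitivity, $\Gamma^-<\Gamma^+$ if $N\geq1$, and $\Gamma^+<\Gamma^-$ if $N\leq-2$. This is impossible, since both curves contain $0$.
\qed

For fixed $j$, the two numbers $d_{kj}$ add up to $-n_j$. By Lemma \ref{wind}, both have sign opposite to $n_j$. So by \eqref{d}, all six ratios $\alpha_k/\alpha_j$ lie in the open half-plane which is bounded by $\omega\R$ and contains $-1$. If $\beta$ and $1/\beta$ lie in this half-plane, then so does $\beta+|\beta|^2/\beta=2\re\beta$. Hence $\re(\alpha_k/\alpha_j)<0$ for all $j\neq k$, and the triangle is acute.

For the last assertion of the theorem, note that rescaling preserves the shape of the triangle. An acute triangle can be rescaled to satisfy (ii). If $\omega=0$, a cyclic permutation of the $\alpha_k$ and a rescaling give (i). Proposition \ref{admissible} now completes the proof of Theorem \ref{converse}.

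\section{Further remarks}

At $q=0$, Theorem \ref{main} evaluates a Fredholm series built from Airy functions: $\D(T_{h,0})=e^{\mathcal SF}$. The value depends only on $\hbar\omega$, although the kernel depends on the shape of the triangle. In the linear case it equals $1$ for all $\re\hbar>0$.

Condition \eqref{sep} says that the images of the Stokes rays of opposite types do not meet. In WKB theory such crossings are known to create new Stokes lines \cite{BNR}. For right or obtuse triangles with $\omega\notin\R$, Theorem \ref{converse} excludes admissibility. It does not exclude Borel summability, or a formula with additional terms. For a given acute triangle, we have also not determined all admissible values of $\arg\omega$. The values $\pm\pi/2$ are admissible, and the half-plane condition at the end of Section 5 is necessary.

\section*{Appendix}

\subsection*{A.1 The closed form of $h$}

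We prove Lemma \ref{closed}. All coefficients are polynomial in $u$ and $v$, so we may assume $\omega\neq0$. Define $p=h_1(\eta)=\eta+\dots$ by $x(p)=\eta^2/2$, and put
$$y=\int_0^p\frac{{\rm d}p}{(1+up)(1+vp)}=\sum_{k\geq1}y_k\eta^k.$$
In our notation, Alexandrov's identification of the Givental and Heisenberg-Virasoro operators \cite{A3} gives
$$\tau_{u,v}=U_{h_1}\exp\Big(-\frac1\hbar\sum_{k\geq1}y_{2k+1}\frac{\partial}{\partial q_{2k+3}}\Big)\cdot\tau_K .$$
His parameters $(q,p)$ are our $(uv,u(u-v))$. The case $u=v$ is Theorem 1 of \cite{LW}.

By \cite[Section 4]{LW}, the Virasoro constraints allow us to replace this translation of $\tau_K$ by $U_{h_2}$, where $\eta=h_2(z)$ is determined by
$$z^3=3\sum_{k\geq0}\frac{y_{2k+1}}{2k+3}\eta^{2k+3}.$$
Thus \eqref{formal} holds with $h=h_1\circ h_2$. Let $\tilde p=h_1(-\eta)$ and $t=y(p)-y(\tilde p)$. The last equation then says that ${\rm d}\sigma=t\,{\rm d}x$. We have
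$$\omega x=u\log(1+vp)-v\log(1+up),\qquad (u-v)y=\log\frac{1+up}{1+vp}.$$
Since $x(p)=x(\tilde p)$, these give $1+up=e^{ut}(1+u\tilde p)$ and $1+vp=e^{vt}(1+v\tilde p)$. Eliminating $\tilde p$, we get $p=P(t)$. Equation \eqref{x} now gives $\sigma=S(t)$.
\qed

\subsection*{A.2 Uniqueness of the soliton expansion}

Suppose a formal series in $q$ equals $\sum_n\int\det[T_{\mathrm{id},\xi}(z_i,w_j)]{\rm d}\nu_n$. Here $\nu_n$ is a complex measure on $Y^{2n}$ for which $\exp(\varepsilon\sum_i(\sigma(z_i)+\sigma(w_i)))$ is integrable for some $\varepsilon>0$. We may take $\nu_n$ skew-symmetric in the $z_i$ and in the $w_i$, without changing the integral. We claim that the series then determines $\nu_n$.

By \eqref{hook}, its Schur coefficients determine all moments of $\nu_n$. Multiply $\nu_n$ by a monomial of degree at most $2$ in each variable, and push it forward by $\sigma$ in each variable. The result is a measure on $[0,\infty)^{2n}$ with an exponential moment, so it is determined by its moments. Fourier inversion over the cube roots of unity recovers $\nu_n$ from these measures. Hence the termwise action of $U_h$ in \eqref{maineq} does not depend on the choice of such an expansion.

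\end{document}
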